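\documentclass[12pt]{article}

\usepackage{fullpage}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand\CC{\mathbb{C}}\newcommand\NN{\mathbb{N}}\newcommand\ZZ{\mathbb{Z}}
\newcommand\Nb{\operatorname{Nb}}\newcommand\GL{\operatorname{GL}}

\newtheorem{prop}{Proposition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newenvironment{rem}{\medskip\noindent{\bf Remark.}}{\medskip}

\begin{document}
\title{Near-rectangular Littlewood-Richardson coefficients\\
and signs on a circle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pelletier and Ressayre conjectured that the $\GL_n(\CC)$-modules
$V_n(\lambda)\otimes V_n(\mu)$ and $V_n(\lambda)^*\otimes V_n(\mu)$ have the
same multiset of multiplicities whenever $\lambda$ is near-rectangular. They
settled the case where $\mu$ is near-rectangular too, by a stability result
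and a computer calculation. Grinberg then settled the general case by means
of a birational involution. We give a short proof of the general case, which
uses only the Pieri rule and the exchange $-^r+^s\mapsto -^s+^r$ on words.
The stability result follows by a change of variables, and one closed formula
replaces the computer calculation.
\end{abstract}

\section{Introduction}

This paper is about tensor products of two irreducible $\GL_n(\CC)$-modules,
one of which has a near-rectangular highest weight. Fix $n\geq2$. A vector
$\lambda\in\ZZ^n$ is \emph{dominant} if it is non-increasing, and
$V_n(\lambda)$ is then the irreducible module of highest weight $\lambda$.
We write $|\lambda|$ for the sum of the entries, $r^k$ for $k$ entries equal
to $r$, and $\Lambda_n$ for the set of dominant vectors in $\NN^n$, that is,
of partitions with at most $n$ parts. The Littlewood-Richardson coefficient
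$c_{\lambda\mu}^\nu$ is the multiplicity of $V_n(\nu)$ in
$V_n(\lambda)\otimes V_n(\mu)$. We take it to be $0$ if $\nu\in\ZZ^n$ is not
dominant.

Up to a power of the determinant, the dual of $V_n(\lambda)$ is
$V_n(\lambda^*)$, where $\lambda^*_i=\lambda_1-\lambda_{n+1-i}$. Following
\cite{PR}, call $\lambda$ \emph{near-rectangular} if
$\lambda_2=\dots=\lambda_{n-1}$. Our main purpose is to give a simple proof
of the following statement, which is Conjecture~1 of \cite{PR}.

\begin{theo}\label{th:main}
Let $\lambda,\mu\in\Lambda_n$, with $\lambda$ near-rectangular. There is a
bijection $\varphi:\ZZ^n\to\ZZ^n$ such that
$c_{\lambda\mu}^\nu=c_{\lambda^*\mu}^{\varphi(\nu)}$ for all $\nu$.
Consequently, for every $c\in\NN$,
$$
\#\{\nu\in\Lambda_n: c_{\lambda\mu}^\nu=c\}
=\#\{\nu\in\Lambda_n: c_{\lambda^*\mu}^\nu=c\}.
$$
\end{theo}

The case $n=3$ is due to Coquereaux and Zuber \cite{CZ}. Pelletier and
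Ressayre \cite{PR} treated near-rectangular $\mu$: they reduced to $n=4$ using
hives, and then ran Barvinok's algorithm. The general case is a theorem of
Grinberg \cite{Gr}, whose work is the closest to ours.

Our proof has two steps. The first (Section~\ref{sec:pieri}) expresses the
multiplicities by the Pieri rule. This reduction comes from
\cite[Section~4]{Gr}, and so does the plan of finding a bijection which
preserves the lengths of the resulting intervals. The difficulty lies in that
bijection. Grinberg obtains it by tropicalizing a birational map related to
the birational $R$-matrix, whose involutivity and invariants he establishes
through a chain of identities in a semifield \cite[Section~3]{Gr}. Our
contribution is to replace all of this by Lemma~\ref{lem:signs}, a short
observation about signs placed around a circle. The bijection we get differs
from his.

\bigskip
The first step also gives, without hives, the stability result
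\cite[Proposition~3]{PR}. As in \cite{PR}, we twist by the determinant so that
$\lambda_n=\mu_n=0$.

\begin{prop}\label{prop:stab}
Let $n\geq4$, and let $\lambda=(\lambda_1,\lambda_2^{n-2},0)$,
$\mu=(\mu_1,\mu_2^{n-2},0)$ and $\nu$ be in $\Lambda_n$. If
$c_{\lambda\mu}^\nu\neq0$, then
\begin{equation}\label{eq:shape}
|\nu|=|\lambda|+|\mu|,\qquad \nu_2\geq\lambda_2+\mu_2\geq\nu_{n-1},\qquad
\nu_i=\lambda_2+\mu_2\quad(3\leq i\leq n-2).
\end{equation}
Whenever \eqref{eq:shape} holds, $c_{\lambda\mu}^\nu$ is the number of
integers $y$ with $M\leq y\leq m$, where
\begin{align*}
M&=\max(0,\ \lambda_2+\mu_1-\nu_1,\ \nu_n-\mu_2),\\
m&=\min(\lambda_1+\mu_1-\nu_1,\ \lambda_2+\mu_1-\nu_2,\
\nu_{n-1}+\nu_n-\lambda_2-\mu_2,\ \nu_{n-1}-\mu_2).
\end{align*}
Thus the decomposition of $V_n(\lambda)\otimes V_n(\mu)$, indexed by
$(\nu_1,\nu_2,\nu_{n-1},\nu_n)$, is the same for all $n\geq4$.
\end{prop}

Finally, set
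$\Nb_n(c_{\lambda\mu}^\bullet>c)=\#\{\nu\in\Lambda_n:c_{\lambda\mu}^\nu>c\}$.
For two near-rectangular partitions, this function was found by computer in
\cite{PR}, as a list of 36 cubic polynomials. It has the following uniform
description.

\begin{prop}\label{prop:count}
Let $n\geq4$ and $c\in\NN$, and let $\lambda,\mu\in\Lambda_n$ be
near-rectangular. Put $k_1=\lambda_1-\lambda_2$, $k_2=\lambda_2-\lambda_n$,
$l_1=\mu_1-\mu_2$ and $l_2=\mu_2-\mu_n$. Then
$\Nb_n(c_{\lambda\mu}^\bullet>c)$ is the number of integer solutions of
$$
i_1+i_2=j_1+j_2,\qquad c\leq i_h\leq k_h,\quad c\leq j_h\leq l_h\quad(h=1,2).
$$
\end{prop}

The proof of Theorem~\ref{th:main} is complete at the end of
Section~\ref{sec:signs}. The two propositions are proved in
Sections~\ref{sec:stab} and~\ref{sec:count}. In Section~\ref{sec:related} we
show that the same signs also yield Grinberg's explicit bijection.

\section{A formula for the multiplicities}\label{sec:pieri}

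Write $S^a=V_n(a,0^{n-1})$ for the $a$-th symmetric power of $\CC^n$, and
$\kappa\prec\nu$ for the condition
$\nu_1\geq\kappa_1\geq\nu_2\geq\dots\geq\nu_n\geq\kappa_n$. The Pieri rule
\cite[Chapter~I, (5.16)]{Mac} says that, for $\kappa$ dominant,
$$
S^a\otimes V_n(\kappa)=\bigoplus_{\nu\succ\kappa,\ |\nu|=|\kappa|+a}V_n(\nu).
$$
It is usually stated for partitions, and extends to dominant vectors by
twisting with the determinant.

For $a,b\in\NN$, set $W_{a,b}=V_n(a,0^{n-2},-b)$. Fix $\mu\in\Lambda_n$. For
$\delta\in\ZZ^n$, let $N_{a,b}(\delta)$ be the multiplicity of
$V_n(\mu+\delta)$ in $W_{a,b}\otimes V_n(\mu)$, or $0$ if $\mu+\delta$ is not
dominant. If $\lambda$ is near-rectangular, put $a=\lambda_1-\lambda_2$ and
$b=\lambda_2-\lambda_n$. Then $V_n(\lambda)=W_{a,b}\otimes\det^{\lambda_2}$
and $V_n(\lambda^*)=W_{b,a}\otimes\det^a$, so that
\begin{equation}\label{eq:twist}
c_{\lambda\mu}^{\nu}=N_{a,b}\big(\nu-\mu-(\lambda_2^n)\big),\qquad
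c_{\lambda^*\mu}^{\nu}=N_{b,a}\big(\nu-\mu-(a^n)\big).
\end{equation}
With $t^+=\max(t,0)$, $t^-=\max(-t,0)$ and the indices of $\delta$ read
modulo $n$, define
$$
p(\delta)=\sum_{i=1}^n\delta_i^+,\qquad q(\delta)=\sum_{i=1}^n\delta_i^-,
\qquad e_i(\delta)=\delta_i^-+\delta_{i+1}^+ .
$$

\begin{lemma}\label{lem:mult}
$N_{a,b}(\delta)$ is the number of $(x_1,\dots,x_{n-1})\in\ZZ^{n-1}$ such that
\begin{equation}\label{eq:box}
0\leq x_i\leq d_i:=\mu_i-\mu_{i+1}-e_i(\delta),\qquad
x_1+\dots+x_{n-1}=a-p(\delta)=b-q(\delta).
\end{equation}
\end{lemma}

\begin{proof}
Let $\nu=\mu+\delta$. We have
$\min(\mu_i,\nu_i)=\mu_i-\delta_i^-=\nu_i-\delta_i^+$ and
$$
d_i=\min(\mu_i,\nu_i)-\max(\mu_{i+1},\nu_{i+1}).
$$
If $\nu$ is not dominant, some $d_i$ is negative and both numbers are zero.
So let $\nu$ be dominant.

The module $V_n(\kappa)$ occurs in $(S^b)^*\otimes V_n(\mu)$ as often as
$V_n(\mu)$ occurs in $S^b\otimes V_n(\kappa)$. By the Pieri rule, the
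multiplicity $T_{a,b}$ of $V_n(\nu)$ in $S^a\otimes(S^b)^*\otimes V_n(\mu)$
therefore counts the $\kappa$ with $\kappa\prec\mu$, $\kappa\prec\nu$ and
$|\kappa|=|\nu|-a=|\mu|-b$. In the coordinates
$x_i=\min(\mu_i,\nu_i)-\kappa_i$, it counts the $x\in\NN^n$ with
$$
x_i\leq d_i\quad(i<n),\qquad x_1+\dots+x_n=a-p(\delta)=b-q(\delta).
$$
Lowering $x_n$ by one shows that $T_{a-1,b-1}$ of these have $x_n\geq1$, where
$T_{a-1,b-1}=0$ if $ab=0$. Hence \eqref{eq:box} has $T_{a,b}-T_{a-1,b-1}$
solutions. This difference is $N_{a,b}(\delta)$, because the Pieri rule for
$\kappa=(0^{n-1},-b)$ reads
$S^a\otimes(S^b)^*=\bigoplus_{j=0}^{\min(a,b)}W_{a-j,b-j}$.
\end{proof}

\section{The sign model}\label{sec:signs}

To exchange $a$ and $b$ in \eqref{eq:box}, it is enough to exchange $p$ and
$q$ while keeping the $e_i$ fixed.

\begin{lemma}\label{lem:signs}
There is an involution $\sigma$ of $\ZZ^n$ such that $p\circ\sigma=q$,
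$q\circ\sigma=p$ and $e_i\circ\sigma=e_i$ for all $i$.
\end{lemma}

\begin{proof}
Place $n$ boxes around a circle. Given $\delta$, write in box $i$ a word made
of $\delta_i^-$ minus signs followed by $\delta_{i+1}^+$ plus signs. Box $i$
then holds $e_i(\delta)$ signs, and there are $p(\delta)$ pluses and
$q(\delta)$ minuses in all. The only constraint on the natural numbers
$\delta_i^\pm$ is that $\delta_i^+$ and $\delta_i^-$ are not both positive. So
we have identified $\ZZ^n$ with the set of \emph{admissible} fillings: those
in which no $+$ has a $-$ after it in its own box, or anywhere in the next
box. We need an involution on these fillings which keeps the size of each box
and exchanges the numbers of pluses and minuses.

If no box is empty, a filling is admissible exactly when all its signs are
equal, since one $+$ propagates around the circle. In this case, change every
sign.

Otherwise, the empty boxes cut the circle into arcs of consecutive nonempty
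boxes. A filling is admissible exactly when each arc, read from beginning to
end, spells a word $-^r+^s$ with $r,s\geq0$. In this case, overwrite each such
word with $-^s+^r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Lemma~\ref{lem:signs}, the system \eqref{eq:box} is the same for
$(a,b,\delta)$ and for $(b,a,\sigma(\delta))$. Thus
$N_{a,b}(\delta)=N_{b,a}(\sigma(\delta))$, and by \eqref{eq:twist} we can take
\begin{equation}\label{eq:phi}
\varphi(\nu)=\mu+(a^n)+\sigma\big(\nu-\mu-(\lambda_2^n)\big).
\end{equation}
A nonzero coefficient $c_{\lambda\mu}^\nu$ or $c_{\lambda^*\mu}^\nu$ has
$\nu\in\Lambda_n$, which gives the last assertion for $c>0$. For $c=0$, both
sets are countably infinite.
\end{proof}

For instance, $\sigma(-2,-1,1,-1,0)=(-1,1,2,0,1)$, as one sees from
$$
\begin{array}{|c|c|c|c|c|}\hline
{-}{-}&{-}{+}&\phantom{+}&{-}&\phantom{+}\\\hline\end{array}
\quad\longmapsto\quad
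\begin{array}{|c|c|c|c|c|}\hline
{-}{+}&{+}{+}&\phantom{+}&{+}&\phantom{+}\\\hline\end{array}\ .
$$
In the example $\lambda=(5,3,0)$, $\mu=(6,3,0)$ of \cite{PR}, the equality
$\sigma(-2,0,1)=(-1,1,1)$ gives $\varphi(7,6,4)=(7,6,3)$, and both
multiplicities are $2$.

\begin{rem}
The move $-^r+^s\mapsto-^s+^r$ is classical. It is the one applied to the free
entries in a row of a tableau by the Bender-Knuth involution \cite{BK}.
\end{rem}

\section{Stability}\label{sec:stab}

Suppose that $n\geq4$ and that $\mu$ is near-rectangular. For
$2\leq i\leq n-2$ we have $d_i=-\delta_i^--\delta_{i+1}^+$. So \eqref{eq:box}
has no solution unless
\begin{equation}\label{eq:support}
\delta_2\geq0\geq\delta_{n-1},\qquad \delta_i=0\quad(3\leq i\leq n-2).
\end{equation}
When \eqref{eq:support} holds, $x_2=\dots=x_{n-2}=0$ and \eqref{eq:box}
reduces to
\begin{equation}\label{eq:two}
0\leq x_1\leq d_1,\qquad 0\leq x_{n-1}\leq d_{n-1},\qquad
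x_1+x_{n-1}=a-p(\delta)=b-q(\delta).
\end{equation}
This system involves $\delta$ only through
$\delta_1,\delta_2,\delta_{n-1},\delta_n$ and is the same for all $n$, which
is the stability. It remains to put the bounds in the stated form.

\begin{proof}[Proof of Proposition~\ref{prop:stab}]
Take $a=\lambda_1-\lambda_2$, $b=\lambda_2$ and
$\delta=\nu-\mu-(\lambda_2^n)$. Then \eqref{eq:shape} is equivalent to
\eqref{eq:support} together with $a-p(\delta)=b-q(\delta)$, so it is necessary
for $c_{\lambda\mu}^\nu\neq0$. Assume it holds. In the variables
$y=x_1+\delta_1^-$ and $z=x_{n-1}+\delta_n^-$, the system \eqref{eq:two}
becomes
\begin{gather*}
(\lambda_2+\mu_1-\nu_1)^+\leq y\leq\lambda_2+\mu_1-\nu_2,\qquad
(\lambda_2-\nu_n)^+\leq z\leq\nu_{n-1}-\nu_n,\\
y+z=\nu_{n-1}-\mu_2 .
\end{gather*}
Eliminating $z$ gives exactly the inequalities in $M\leq y\leq m$ other than
$y\leq\lambda_1+\mu_1-\nu_1$. That one is automatic:
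$x_1\leq a-p(\delta)\leq a-\delta_1^+$, so
$y\leq a-\delta_1=\lambda_1+\mu_1-\nu_1$.
\end{proof}

\section{The function $\Nb_n(c_{\lambda\mu}^\bullet>c)$ for two
near-rectangular partitions}\label{sec:count}

\begin{proof}[Proof of Proposition~\ref{prop:count}]
Here $(a,b)=(k_1,k_2)$. Let $\delta$ satisfy \eqref{eq:support}. The system
\eqref{eq:two} has more than $c$ solutions if and only if $a-p(\delta)$ and
$b-q(\delta)$ have a common value $f$ and
$$
\min(d_1,\ d_{n-1},\ f,\ d_1+d_{n-1}-f)\geq c.
$$
Writing $(d_1,d_{n-1},f)=(c+u,c+v,c+w)$, this says that
$$
(k_1,k_2,l_1,l_2)=(c,c,c,c)+(w,w,u,v)
+\big(p(\delta),q(\delta),e_1(\delta),e_{n-1}(\delta)\big)
$$
for some, necessarily unique, $u,v,w\in\NN$ with $w\leq u+v$. Hence
$\Nb_n(c_{\lambda\mu}^\bullet>c)$ is the coefficient of
$s^{k_1}t^{k_2}y^{l_1}z^{l_2}$ in the formal series $(styz)^cAB$, where
\begin{align*}
A&=\sum_{u,v\geq0}y^uz^v\,\frac{1-(st)^{u+v+1}}{1-st}
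  =\frac{1-styz}{(1-y)(1-z)(1-sty)(1-stz)},\\
B&=\sum_\delta s^{p}t^{q}y^{e_1}z^{e_{n-1}}
  =\frac{1-sty}{(1-s)(1-ty)}\cdot\frac1{1-sy}\cdot\frac1{1-tz}
   \cdot\frac{1-stz}{(1-sz)(1-t)}.
\end{align*}
The four factors of $B$ are the sums over $\delta_1\in\ZZ$, $\delta_2\geq0$,
$\delta_{n-1}\leq0$ and $\delta_n\in\ZZ$. Therefore
$$
(styz)^cAB=\frac{(styz)^c}{(1-s)(1-t)(1-y)(1-z)}\cdot
\frac{1-styz}{(1-sy)(1-tz)(1-sz)(1-ty)}.
$$
The second fraction is the sum of the monomials
$s^{i_1}t^{i_2}y^{j_1}z^{j_2}$ with $i_1+i_2=j_1+j_2$. Indeed, each of them is
in exactly one way a product of factors $sy$, $tz$, $sz$, $ty$ in which $sy$
and $tz$ do not both occur. Taking coefficients ends the proof.
\end{proof}

\begin{rem}
The cubic polynomials of \cite{PR} can be read off from this. The count
vanishes unless $(r_1,r_2,r_3,r_4)=(k_1-c,k_2-c,l_1-c,l_2-c)$ lies in $\NN^4$.
In that case, replacing $i_h$ by $i_h-c$ and $j_h$ by $l_h-j_h$, we are
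counting the integer points of $\prod_h[0,r_h]$ with sum $r_3+r_4$. Put
$D_I=r_3+r_4-\sum_{h\in I}r_h$. By inclusion-exclusion,
$$
\Nb_n(c_{\lambda\mu}^\bullet>c)=
\sum_{I\subsetneq\{1,2,3,4\},\ D_I\geq0}(-1)^{\#I}\binom{D_I+3-\#I}{3}.
$$
The walls are thus the nine hyperplanes $r_i=r_j$, $r_i=r_3+r_4$,
$r_j=r_1+r_2$ and $r_1+r_2=r_3+r_4$, where $i\leq2<j$. They cut the orthant
into the 36 cones of \cite[Section~6.3]{PR}. We do not recompute the other two
tables of \cite{PR}, for $n=3$ and for $n=4$ with $\mu$ arbitrary. The
invariance of those two functions under $\lambda\mapsto\lambda^*$ is contained
in Theorem~\ref{th:main}.
\end{rem}

\section{A related question}\label{sec:related}

Grinberg asks for a more intuitive definition of his bijection
\cite[Question~2.5]{Gr}. The sign model provides one. Given $\delta$, define
$(P_j)_{j\in\ZZ}$ by $P_0=0$ and $P_j-P_{j-1}=\delta_j$, and put
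$R_j=\min(P_j,\dots,P_{j+n-1})$. The number $\tau_j$ of
\cite[Theorem~2.3]{Gr} equals $|\mu|-\mu_j+R_j-P_j$, the index of $\mu$ being
read modulo $n$. The map defined there is therefore \eqref{eq:phi}, with
$\sigma$ replaced by the piecewise linear map
$$
\sigma'(\delta)_i=\delta_i+R_{i-1}-R_{i+1}.
$$
The two maps differ: $\sigma'$ fixes $(-1,0,0,1)$, which $\sigma$ sends to
$(0,1,-1,0)$.

Unroll the admissible filling of $\delta$ into a periodic word, and match its
signs as brackets, with $+$ opening and $-$ closing. An unmatched $+$ cannot
precede an unmatched $-$, so by periodicity the unmatched signs are all equal.

\begin{prop}
The map $\sigma'$ amounts to changing all the unmatched signs. It has the
properties listed in Lemma~\ref{lem:signs}, so it too gives a bijection as in
Theorem~\ref{th:main}.
\end{prop}

\begin{proof}
Changing the unmatched signs preserves the matching. It is therefore an
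involution, and it preserves the positions of the factors ${+}{-}$, which
decide admissibility. It keeps the sizes of the boxes. It exchanges $p$ and
$q$, since a period has as many matched pluses as matched minuses.

To compute it, view the word as a path with steps $\pm1$ through the heights
$P_j$. Let $u_j$ be the number of unmatched signs among those coming from
$\delta_j$. Recall that $\delta_i$ is the number of pluses in box $i-1$, less
the number of minuses in box $i$.

If $p\geq q$, then $R_j=\min_{h\geq j}P_h$. The unmatched signs are the
up-steps from a height to which the path never returns, so $u_j=R_j-R_{j-1}$.
Changing them turns $\delta_i$ into $\delta_i-u_i-u_{i+1}=\sigma'(\delta)_i$.

If $p<q$, then $R_j=p-q+\min_{h<j}P_h$. The unmatched signs are the down-steps
to a height not reached before, so $u_j=R_j-R_{j+1}$. Changing them turns
$\delta_i$ into $\delta_i+u_{i-1}+u_i=\sigma'(\delta)_i$.
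\end{proof}

This rule is a periodic form of the reflection of Lascoux and Sch\"utzenberger
\cite{LS}. A similar matching describes the combinatorial $R$-matrix
\cite{NY}, in agreement with the link to the birational $R$-matrix found in
\cite{Gr}.

\end{document}
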